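\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cas}{\mathtt{c}}

\begin{document}
\title[Annihilators of Verma modules]{Annihilators of Verma modules for the Schr\"odinger algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dubsky, L\"u, Mazorchuk and Zhao that Verma modules over the Schr\"odinger algebra have centrally generated annihilators. It treats all highest weights and central charges at once, and uses only the PBW theorem, elementary facts about $\mathfrak{sl}_2$ and unique factorization of polynomials. The center of the enveloping algebra is obtained as a corollary. We also recover, from one explicit functor, the quivers and relations for the non-integral blocks of zero central charge and for the finite dimensional part of category $\mathcal{O}$.
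\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

The Schr\"odinger algebra $\mathfrak{s}$ is the semi-direct product of $\mathfrak{sl}_2$ and the three-dimensional Heisenberg algebra. Its enveloping algebra $U$ has two evident central elements: the generator $z$ of the center of $\mathfrak{s}$ and a cubic Casimir element $\cas$, see \cite{Pe}. Highest weight modules over $\mathfrak{s}$ were studied in \cite{DDM}.

Dubsky, L\"u, Mazorchuk and Zhao \cite{DLMZ} investigated category $\mathcal{O}$ for $\mathfrak{s}$ in order to find the annihilators of Verma modules. Their answer, \cite[Theorem~21]{DLMZ}, is that each such annihilator is generated by its intersection with the center $\C[z,\cas]$ of $U$. They compute the center from the block structure of $\mathcal{O}$ and deduce from \cite{FO} that $U$ is free over it. Then they use monomial orderings to show that a certain element $t$ acts injectively on the central quotients, prove that a subalgebra acts faithfully on the Verma module, and pass to Ore localizations at $t$. Zero and nonzero central charge require separate treatment.

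The quotients $U/(z-\dot z)$, $\dot z\in\C$, are also infinitesimal Hecke algebras of $\mathfrak{sl}_2$. For these, Tikaradze and Khare \cite{TK} had earlier found the center and an analogue of Duflo's theorem. Bavula and Lu \cite{BL1,BL2} later classified all prime ideals of $U$, with explicit generators. For infinitesimal Cherednik algebras of $\mathfrak{gl}_n$, annihilators of Verma modules were determined in \cite{Ti} by means of Gelfand--Kirillov dimension.

The purpose of this note is to prove the annihilator theorem directly (Theorem~\ref{main}). A Verma module is a polynomial ring in two variables, on which $U$ acts by differential operators. We check that the principal symbols of the five non-central generators satisfy just one relation, the one given by $\cas$. Induction on the degree then finishes the proof. There are no cases, and we need no localization of $U$, no dimension theory and no prior knowledge of the center, of prime ideals or of category $\mathcal{O}$. The center is deduced afterwards (Corollary~\ref{center}).

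Passing to differential operators and their symbols is a classical method for semi-simple Lie algebras, see \cite{Co,BB}. Realizations of Verma modules by differential operators for relatives of $\mathfrak{s}$ appear, for example, in \cite{KS}. The idea of using the Casimir relation to eliminate the generator $e$ comes from \cite{DLMZ}. What we add is a filtration for which this elimination takes place in a commutative polynomial ring, where it is ordinary division with remainder.

We also give a short common proof of the descriptions by quivers with relations in \cite[Theorems~10 and~13]{DLMZ}, avoiding projective objects and graded lifts. The first of these needs a small correction, see Remark~\ref{rem}. Our functor is given by step operators in the sense of Mickelsson \cite{Mi}. For finite dimensional modules it is the classical version of a functor of Liu and Li \cite{LL}, who verify an inverse by explicit calculation. The underlying principle is that of the Morita equivalences with preprojective algebras in \cite{CBH}, see also \cite{Mo}.

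Section~\ref{s2} contains the definitions and two direct calculations. The annihilators and the center are determined in Section~\ref{s3}. Section~\ref{s4}, which is independent of Section~\ref{s3}, deals with the quivers.

\section{The Schr\"odinger algebra}\label{s2}

\subsection{Definition and notation}

We work over $\C$ and write $\Z_+$ for the non-negative integers. The Lie algebra $\mathfrak{s}$ has basis $e,h,f,p,q,z$, where $z$ is central and
\begin{equation}\label{rel}
\begin{array}{lll}
[h,e]=2e, & [h,f]=-2f, & [e,f]=h,\\
{}[h,p]=p, & [e,p]=0, & [f,p]=q,\\
{}[h,q]=-q, & [e,q]=p, & [f,q]=0,\\
& [p,q]=z. &
\end{array}
\end{equation}
Let $U=U(\mathfrak{s})$ and let $Z(\mathfrak{s})$ be its center. For $\dot z\in\C$ put $U_{\dot z}=U/U(z-\dot z)$. Elements of $U$ keep their names in $U_{\dot z}$.

\subsection{Casimir element}

Set
\begin{equation}\label{cas}
\begin{gathered}
d=(h+1)(h+2),\qquad t=q^2+2zf,\qquad b=q(h+1)-fp,\\
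\cas=zd+2te+2bp.
\end{gathered}
\end{equation}
This is the element $(h^2+h+4fe)z-2(fp^2-eq^2-hpq)$ of \cite{DLMZ}, rewritten with $e$ and $p$ on the right.

\begin{lemma}\label{central}
The element $\cas$ is central in $U$.
\end{lemma}

\begin{proof}
From $hq=q(h-1)$, $hf=f(h-2)$, $[b,q]=-q^2-zf$ and $[b,f]=-qf$ we get
\[
\begin{array}{lll}
[d,q]=-2q(h+1), & [te,q]=tp, & [bp,q]=zq(h+1)-tp,\\
{}[d,f]=-2f(2h+1), & [te,f]=th, & [bp,f]=zf-q^2h.
\end{array}
\]
Hence $[\cas,q]=[\cas,f]=0$, and clearly $[\cas,h]=0$. The adjoint action of $\mathfrak{sl}_2=\langle e,h,f\rangle$ on $U$ is locally finite, so a lowest weight vector of weight zero is invariant. Thus $\cas$ commutes with $e$, and therefore with $p=[e,q]$.
\end{proof}

\subsection{Verma modules}

Let $\lambda=(\dot h,\dot z)\in\C^2$. The Verma module $\Delta(\lambda)$ is generated by a vector $v$ subject to $ev=pv=0$, $hv=\dot hv$ and $zv=\dot zv$. By \eqref{cas} and Lemma~\ref{central}, the element $\cas$ acts on it as the scalar
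\[
\vartheta_\lambda=\dot z(\dot h+1)(\dot h+2).
\]
By the PBW theorem we may identify $\Delta(\lambda)$ with $\C[x,y]$ via $f^jq^iv\mapsto x^iy^j$. The relations \eqref{rel} give
\begin{gather*}
pq^iv=i\dot z\,q^{i-1}v,\qquad eq^iv=\tfrac12 i(i-1)\dot z\,q^{i-2}v,\\
[p,f^j]=-jf^{j-1}q,\qquad [e,f^j]=jf^{j-1}(h-j+1).
\end{gather*}
So $U_{\dot z}$ acts through the following homomorphism $\pi$ to the Weyl algebra $\mathcal{D}\subset\mathrm{End}_\C(\C[x,y])$ of differential operators with polynomial coefficients:
\begin{equation}\label{ops}
\begin{gathered}
\pi(q)=x,\qquad \pi(f)=y,\qquad \pi(h)=\dot h-x\partial_x-2y\partial_y,\\
\pi(p)=\dot z\partial_x-x\partial_y,\qquad
\pi(e)=\tfrac12\dot z\partial_x^2+(\dot h-x\partial_x-y\partial_y)\partial_y.
\end{gathered}
\end{equation}
The annihilator of $\Delta(\lambda)$ in $U_{\dot z}$ is $\ker\pi$.

\section{Annihilators of Verma modules and center of $U$}\label{s3}

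\subsection{Symbols}\label{s3.1}

Fix $\lambda=(\dot h,\dot z)$. Give each generator the order of its operator in \eqref{ops} as its degree:
\[
\deg q=\deg f=0,\qquad \deg h=\deg p=1,\qquad \deg e=2.
\]
Filter $U_{\dot z}$ by the spans of words of total degree at most $n$, for $n\in\Z_+$. With $z$ replaced by the scalar $\dot z$, each nonzero bracket in \eqref{rel} has degree less than the sum of the degrees of its two arguments. Hence reordering a word changes it only by terms of lower degree, and the PBW theorem gives
\[
S:=\mathrm{gr}\,U_{\dot z}=\C[Q,F,H,P,E],
\]
a polynomial ring in the classes of $q,f,h,p,e$. In particular, $U_{\dot z}$ is a domain. The \emph{symbol} of a nonzero element of degree $n$ is its class in $S_n$. By \eqref{cas}, the element $\cas-\vartheta_\lambda$ has degree $2$ and symbol
\[
C=2TE+\dot zH^2+2QHP-2FP^2,\qquad\text{where } T=Q^2+2\dot zF.
\]

Filter $\mathcal{D}$ by order, so that $\mathrm{gr}\,\mathcal{D}=\C[x,y,\xi,\eta]$ with $\xi,\eta$ the classes of $\partial_x,\partial_y$. By our choice of degrees, $\pi$ respects the filtrations. It therefore induces a homomorphism $\varphi:S\to\C[x,y,\xi,\eta]$, and
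\[
\varphi(Q)=x,\quad \varphi(F)=y,\quad \varphi(H)=-x\xi-2y\eta,\quad \varphi(P)=\dot z\xi-x\eta.
\]
By construction, $\varphi$ kills the symbol of every nonzero element of $\ker\pi$. In particular, $\varphi(C)=0$.

\begin{lemma}\label{kernel}
The kernel of $\varphi$ is generated by $C$.
\end{lemma}

\begin{proof}
As linear forms in $\xi,\eta$ over $\C(x,y)$, the elements $\varphi(H)$ and $\varphi(P)$ have determinant $x^2+2\dot zy\neq0$. So they are algebraically independent over $\C(x,y)$, and $\varphi$ is injective on $\C[Q,F,H,P]$.

Let $s\in\ker\varphi$. As $C$ is linear in $E$ with leading coefficient $2T$, division with remainder gives
\[
T^ks=gC+r,\qquad k\in\Z_+,\quad g\in S,\quad r\in\C[Q,F,H,P].
\]
Applying $\varphi$ we get $\varphi(r)=0$, so $r=0$. A common divisor of $T$ and $C$ lies in $\C[Q,F]$. It thus divides the coefficients $2Q$ and $-2F$ of $HP$ and $P^2$ in $C$, and so it is a constant. By unique factorization, $C$ divides $s$.
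\end{proof}

\subsection{Annihilators of Verma modules}

\begin{theorem}\label{main}
For every $\lambda=(\dot h,\dot z)\in\C^2$ we have
\[
\mathrm{Ann}_U\,\Delta(\lambda)=U(z-\dot z)+U(\cas-\vartheta_\lambda)
=U\,\mathrm{Ann}_{Z(\mathfrak{s})}\,\Delta(\lambda).
\]
\end{theorem}

\begin{proof}
Let $u\in\ker\pi$ be nonzero, of degree $n$. By Lemma~\ref{kernel}, its symbol equals $gC$ for some $g\in S_{n-2}$. Choose $w\in U_{\dot z}$ with symbol $g$. Then $u-w(\cas-\vartheta_\lambda)$ lies in $\ker\pi$ and is either zero or of degree less than $n$. By induction on $n$ we obtain $\ker\pi=U_{\dot z}(\cas-\vartheta_\lambda)$, which is the first equality. The second follows because $z-\dot z$ and $\cas-\vartheta_\lambda$ are central.
\end{proof}

\subsection{Center of $U$}

Note that $U_0=U/Uz$ is the enveloping algebra of the centerless Schr\"odinger algebra $\mathfrak{s}/\C z$.

\begin{corollary}\label{center}
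The center of $U_0$ is $\C[\cas]$, and $Z(\mathfrak{s})$ is the polynomial algebra $\C[z,\cas]$.
\end{corollary}

\begin{proof}
In a domain, if $a\neq0$ and $wa$ are central, then so is $w$. We apply this in $U_0$ and in $U$.

A central element $u\in U_0$ preserves the highest weight line of $\Delta(0,0)$, so it acts on this module as a scalar $\gamma$. By Theorem~\ref{main}, $u-\gamma=w\cas$ for some $w$. Here $w$ is central, and it is zero or of smaller degree than $u$. By induction, $u\in\C[\cas]$.

Next, grade $U$ by placing $e,h,f$ in degree $0$, the elements $p,q$ in degree $1$, and $z$ in degree $2$. The center is a graded subalgebra, and $\cas$ is homogeneous of degree $2$. Let $u\in Z(\mathfrak{s})$ be homogeneous of degree $n$. By the previous paragraph, $u=u'+wz$, where $u'\in\C[\cas]$ and $w\in U$ are homogeneous of degrees $n$ and $n-2$. Again $w$ is central, and induction on $n$ gives $u\in\C[z,\cas]$.

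Finally, $z$ and $\cas$ are algebraically independent, since the pairs $(\dot z,\vartheta_\lambda)$ cover $(\C\setminus\{0\})\times\C$.
\end{proof}

\section{Blocks with zero central charge}\label{s4}

\subsection{Highest weight vectors for $\mathfrak{sl}_2$}

Let $\Lambda$ be either $\Z_+$ or a coset of $\Z$ in $\C$ other than $\Z$. Write $L(\mu)$ for the simple $\mathfrak{sl}_2$-module of highest weight $\mu$, and $\mathcal{C}_\Lambda$ for the category of direct sums of modules $L(\mu)$ with $\mu\in\Lambda$. For $M\in\mathcal{C}_\Lambda$ let $M^e$ be the kernel of $e$, graded by the eigenvalues of $h$. The functor $M\mapsto M^e$ is an equivalence from $\mathcal{C}_\Lambda$ to the category of $\Lambda$-graded vector spaces, with inverse $N\mapsto\bigoplus_\mu L(\mu)\otimes N_\mu$. We put $N_{-1}=0$ when $\Lambda=\Z_+$.

Let $V$ be the $\mathfrak{sl}_2$-module spanned by $p$ and $q$. For $v\in M^e_\mu$ define elements of $V\otimes M$ by
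\[
\alpha(v)=p\otimes v,\qquad
\beta(v)=(\mu+1)\,q\otimes v-f(p\otimes v)=\mu\, q\otimes v-p\otimes fv.
\]

\begin{lemma}\label{tensor}
If $M\in\mathcal{C}_\Lambda$, then $V\otimes M\in\mathcal{C}_\Lambda$, and for each $\nu\in\Lambda$ the map
$(\alpha,\beta):M^e_{\nu-1}\oplus M^e_{\nu+1}\to(V\otimes M)^e_\nu$ is bijective.
\end{lemma}

\begin{proof}
We may assume that $M=L(\mu)$, with highest weight vector $v$. Both $\alpha(v)$ and $\beta(v)$ are killed by $e$. Both are nonzero, except that $\beta(v)=0$ if $\mu=0$. For $\Lambda=\Z_+$ the claim now follows from the Clebsch--Gordan rule. Otherwise the two vectors generate the non-isomorphic simple Verma modules $L(\mu+1)$ and $L(\mu-1)$, whose direct sum has the same character as $V\otimes L(\mu)$.
\end{proof}

\subsection{Quiver and relations}

Let $\mathbf{Q}_\Lambda$ be the quiver with vertex set $\Lambda$, arrows $a:\mu\to\mu+1$ and $b:\mu+1\to\mu$, and relations $ab=ba$. For $\Lambda=\Z_+$ the relation at the vertex $0$ reads $ba=0$. Thus a $\mathbf{Q}_\Lambda$-module is a $\Lambda$-graded vector space with commuting operators $a$ and $b$ of degrees $1$ and $-1$. Let $\mathcal{A}_\Lambda$ be the category of $U_0$-modules whose restriction to $\mathfrak{sl}_2$ lies in $\mathcal{C}_\Lambda$.

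\begin{theorem}\label{quiver}
The functor $M\mapsto M^e$, with $a$ acting as $p$ and $b$ acting as $q(h+1)-fp$, is an equivalence from $\mathcal{A}_\Lambda$ to the category of $\mathbf{Q}_\Lambda$-modules.
\end{theorem}

\begin{proof}
Fix $M\in\mathcal{C}_\Lambda$. A pair of operators $p,q$ on $M$ satisfying the second and third rows of \eqref{rel} is the same as an $\mathfrak{sl}_2$-homomorphism $m:V\otimes M\to M$. By Lemma~\ref{tensor}, such homomorphisms correspond bijectively to arbitrary pairs of operators $a=m\alpha$ and $b=m\beta$ on $M^e$, of degrees $1$ and $-1$. These are the operators in the statement.

It remains to compare the relations $[p,q]=0$ and $ab=ba$. For $v\in M^e_\mu$, using $pf=fp-q$, we have
\[
abv=(\mu+1)pqv+qpv-fp^2v,\qquad bav=(\mu+2)qpv-fp^2v.
\]
Hence
\[
(ab-ba)v=(\mu+1)[p,q]v.
\]
Here $\mu+1\neq0$. The operator $[p,q]$ commutes with $f$, as $[f,[p,q]]=[q,q]=0$, and $M=\C[f]M^e$. So $[p,q]=0$ on $M$ if and only if $ab=ba$ on $M^e$. This shows that the functor is well defined and essentially surjective.

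Now let $M,M'\in\mathcal{A}_\Lambda$, with action maps $m,m'$. An $\mathfrak{sl}_2$-homomorphism $\psi:M\to M'$ is $U_0$-linear if and only if $\psi m=m'(1\otimes\psi)$. By Lemma~\ref{tensor} this can be tested on the images of $\alpha$ and $\beta$, where it says that $\psi|_{M^e}$ commutes with $a$ and $b$. So the functor is fully faithful.
\end{proof}

\subsection{Non-integral blocks and the finite dimensional part of $\mathcal{O}$}

Category $\mathcal{O}$ consists of the finitely generated $U$-modules on which $h$ and $z$ act diagonalizably and $\C[e,p]$ acts locally finitely. Let $\mathcal{O}^f$ be its subcategory of finite dimensional modules.

For a coset $\Lambda\neq\Z$, let $\widehat{\mathcal{O}}_\Lambda$ be the category of $U_0$-modules on which $h$ acts diagonalizably, with finite dimensional eigenspaces and with eigenvalues in $\mu-\Z_+$ for some $\mu\in\Lambda$. Fixing $\mu$ defines a truncated subcategory $\widehat{\mathcal{O}}_{\Lambda,\mu}$. By the PBW theorem, the finitely generated modules in these two categories form the non-integral block of $\mathcal{O}$ of zero central charge and its truncation. These are called $\mathcal{O}[\xi]$ and $\mathcal{O}[\xi,\lambda]$ in \cite{DLMZ}.

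\begin{corollary}\label{blocks}
The functor of Theorem~\ref{quiver} has the following properties.
\begin{enumerate}[$($i$)$]
\item\label{b1} It identifies $\widehat{\mathcal{O}}_{\Lambda,\mu}$ with the category of $\mathbf{Q}_\Lambda$-modules which are finite dimensional at each vertex and supported on $\mu-\Z_+$. It identifies $\widehat{\mathcal{O}}_\Lambda$ with the union of these categories over $\mu\in\Lambda$.
\item\label{b2} These equivalences restrict to equivalences between the subcategories of finitely generated modules.
\item\label{b3} It identifies $\mathcal{O}^f$ with the category of finite dimensional $\mathbf{Q}_{\Z_+}$-modules.
\end{enumerate}
\end{corollary}

\begin{proof}
A module in category $\mathcal{O}$ for $\mathfrak{sl}_2$ with no integral weights is a direct sum of simple Verma modules, see \cite[Chapter~5]{Ma}. Every object of $\widehat{\mathcal{O}}_\Lambda$ is a sum of such $\mathfrak{sl}_2$-modules and hence lies in $\mathcal{A}_\Lambda$. For any $M\in\mathcal{A}_\Lambda$ we have $M_\nu\cong\bigoplus_{k\geq0}M^e_{\nu+2k}$, which gives \eqref{b1}.

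The category $\mathcal{A}_\Lambda$ is closed under submodules, so the equivalence identifies the submodule lattices of $M$ and $M^e$. A module is finitely generated if and only if it is not a directed union of proper submodules. This gives \eqref{b2}.

If $M\in\mathcal{O}^f$, then $z=[p,q]$ has trace zero on each of its eigenspaces, so $zM=0$. By Weyl's theorem, $\mathcal{O}^f$ thus consists of the finite dimensional objects of $\mathcal{A}_{\Z_+}$. These are the objects with $\dim M^e<\infty$, which gives \eqref{b3}.
\end{proof}

\begin{remark}\label{rem}
In \cite[Theorem~10]{DLMZ} the $U$-modules are finitely generated, while the quiver modules are as in Corollary~\ref{blocks}\eqref{b1}. One of these conventions has to be adjusted: objects of $\mathcal{O}$ are noetherian, but the direct sum of the simple quiver modules at all vertices of $\mu-\Z_+$ is not. Parts \eqref{b1} and \eqref{b2} prove the statement under either adjustment.
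\end{remark}

\end{document}
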